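\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\rel{\mathcal{R}}
\def\im{\mathcal{I}}
\def\nor{\mathcal{N}}
\def\ba{\mathbf{a}}
\def\be{\mathbf{e}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.--}}

\title{Universal Patterns for Convex Integration\\ without Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differential relation is \emph{Kuiper} if the loops used by Convex Integration can all be taken as linear images of a fixed pattern. Theillière proved this for oriented immersions of codimension one and for totally real maps of half dimension. We prove it for every open first order relation between manifolds of dimensions $m$ and $n$, with an explicit pattern that depends only on $m$ and $n$. This pattern has $mn+m+2n+1$ parameters, and we show that $mn+m$ are needed, even for ample relations. For relations with a thin singularity, a single closed curve of $\R^{mn+m+3n+2}$ suffices, and $mn+m$ dimensions are needed. We then give an explicit loop family for immersions in any codimension, with no orientation. Finally we find the dimensions in which Theillière's arc of circle applies to immersions: they are those in which a vector cross product exists.
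\end{abstract}

\section*{General introduction}

\head{Context and motivation}
Gromov's Convex Integration solves a first order relation one direction at a time. At each step, one derivative of the map is made to oscillate along loops which lie in the relation and whose average is the old derivative \cite{Gromov,Spring,EM}. In general these loops are built anew for each map. Theillière \cite{Th1} proposed to draw them all from a pattern fixed in advance, and named \emph{Kuiper} the relations for which this can be done. For such a relation, her Corrugation Process adds to the map a finite sum of prescribed periodic functions with variable coefficients.

\head{Known Kuiper relations}
The main theorem of \cite{Th1} gives two examples, both solved by an arc of circle. They are the immersions of codimension one between orientable manifolds and the totally real maps $M^m\to W^{2m}$. A third example is added in \cite{Th2}: the $\epsilon$-isometric maps, again in codimension one between orientable manifolds. In all three cases the loops are planar. We know of no earlier pattern valid for a general class of relations, and of no lower bound on the size of a pattern.

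\head{One pattern for all relations}
We show that openness is the only hypothesis needed, and that the pattern can be chosen before the relation (Theorem~\ref{th:open}). The price is a large number of parameters. We prove that this price is unavoidable.

\head{One curve for thin relations}
The simplest patterns have no parameter. They do not exist for all ample relations, but a single one serves all relations whose singularity has codimension at least two in the slices (Theorem~\ref{th:thin}). For immersions and totally real maps we obtain much smaller patterns, and we delimit the range of the arc of circle (Theorem~\ref{th:imm}).

\head{Origin of the ideas}
Lemma~\ref{lem:paths} is a version of Gromov's Integral Representation Lemma \cite{Gromov,Spring}, close to the statement formalised in \cite{vDMN}. Our star-shaped loops are a rectilinear form of the flowers of Eliashberg and Mishachev \cite{EM}. We glue by means of the coverings that Ostrand \cite{Ostrand} used for Kolmogorov's superposition theorem. The idea of a single formula which approximates every function appears in \cite{Bosh}. The paraboloid of Section~\ref{sec:parab} extends Thurston's parabola \cite{LT}, and the existence half of Proposition~\ref{prop:arc} adapts the construction of \cite{Th1}.

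\section*{Presentation of the results}

\head{Framework}
Let $M$ and $W$ be smooth manifolds of dimensions $m,n\geq1$, with $W$ Riemannian. We fix a nonempty open set $U\subset M$, a smooth submersion $\pi:U\to\R$ and a smooth vector field $u$ with $d\pi(u)=1$. Let $\rel\subset J^1(U,W)$ be open. For $\sigma=(x,y,L)\in\rel$ we always write $v=L(u_x)$, and we set
$$S_\sigma=\{\zeta\in T_yW\;|\;(x,y,L+(\zeta-v)\otimes d\pi_x)\in\rel\}.$$
The \emph{slice} $\Omega_\sigma$ is the connected component of $v$ in $S_\sigma$. The set $S_\sigma$ depends only on $x$, $y$ and $L|_{\ker d\pi}$, that is on
$$d:=m(n+1)$$
variables. We put
$$Z=\{z=(\sigma,w)\;|\;\sigma\in\rel,\ w\in\mathrm{Conv}\,\Omega_\sigma\},\qquad \Delta=\{(\sigma,w)\in Z\;|\;w=v\}.$$
The relation is \emph{ample} if $\mathrm{Conv}\,\Omega_\sigma=T_yW$ for all $\sigma\in\rel$. It is \emph{thin} if $T_yW\setminus S_\sigma$ has zero $(n-1)$-dimensional Hausdorff measure for all $\sigma\in\rel$. These notions, and those below, refer to the fixed direction $(d\pi,u)$.

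\head{Kuiper relations}
We recall the definitions of \cite[Section 2]{Th1}. A continuous family of loops $\gamma(z):\R/\Z\to T_yW$, $z\in Z$, is \emph{surrounding} if
\begin{itemize}
\item[(1)] $\gamma(z)$ lies in $\Omega_\sigma$,
\item[(2)] its average $\overline{\gamma(z)}$ is $w$,
\item[(3)] $\gamma(z)(0)$ is joined to $v$ by a path in $\Omega_\sigma$ which depends continuously on $z$.
\end{itemize}
A \emph{pattern} is a continuous map $c:A\times\R/\Z\to\R^p$ with $A\subset\R^q$. We call $q$ its number of parameters and $p$ its dimension. When $q=0$ we call it a \emph{curve}. The family $\gamma$ is \emph{$c$-shaped} if
$$\gamma(z)(t)=\sum_{i=1}^p c_i(\ba(z),t)\,\be_i(z)$$
for continuous maps $\ba:Z\to A$ and $z\mapsto\be_i(z)\in T_yW$. The relation is \emph{Kuiper with respect to $c$} if it has a $c$-shaped surrounding family.

It is \emph{relative Kuiper} if, for each small $\delta>0$, the family can be chosen constant at the points of $\Delta$ where $\mathrm{dist}(v,T_yW\setminus\Omega_\sigma)\geq\delta$. All the families that we construct are constant on the whole of $\Delta$, and their coefficients $\ba$, $\be_i$ are smooth. Our negative results use continuity only.

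The interest of the notion lies in the following formula of \cite{Th1}. Let $x\mapsto(x,f_0(x),L_x)$ be a section of $\rel$ such that $z(x)=((x,f_0(x),L_x),df_0(u_x))$ lies in $Z$. Then the Corrugation Process with $N$ corrugations produces
\begin{equation}\label{eq:CP}
f_1(x)=\exp_{f_0(x)}\Big(\frac1N\sum_{i=1}^pC_i\big(\ba(z(x)),N\pi(x)\big)\,\be_i(z(x))\Big),
\end{equation}
where $C_i(a,\cdot)$ is the primitive of $c_i(a,\cdot)-\overline{c_i(a,\cdot)}$ vanishing at $0$. Only the pattern is integrated.

\head{Main result}
Let $\phi=(\phi_1,\dots,\phi_n)$ be the real analytic map given by
$$\phi_l(a,t)=\sum_{k\geq1}\frac{\cos(\ee^{-nk-l}a)}{k!}\,\cos2\pi kt,\qquad a\in\R.$$
For $q=d+2n+1$ we define a pattern of dimension $nq+1$ by
$$c^{\rm univ}(a_1,\dots,a_q,t)=\big(1,\phi(a_1,t),\dots,\phi(a_q,t)\big).$$

\begin{thm}\label{th:open}\
\begin{enumerate}
\item Every open relation $\rel\subset J^1(U,W)$ is a relative Kuiper relation with respect to $c^{\rm univ}$.
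\item If $n\geq2$, there is an open ample relation in $J^1(\R^m,\R^n)$ which is not Kuiper with respect to any pattern with fewer than $d$ parameters, whatever its dimension. If $n\geq4$, this relation is ample in every direction.
\end{enumerate}
\end{thm}

So the number of parameters of $c^{\rm univ}$ is optimal up to a factor $1+2/m$, and no pattern can serve in all dimensions. In point 2 the pattern is even allowed to depend on the relation.

\head{Patterns without parameter}
Let $k=d+3n+1$. Fix a smooth function $\beta\geq0$ on $\R/\Z$ with support in $]0,1/k[$ and integral $1$. Put $\beta_j(t)=\beta(t-\frac{j-1}k)$ and
$$c^{\rm star}(t)=\big(1,\beta_1(t),\dots,\beta_k(t)\big)\in\R^{d+3n+2}.$$
This curve runs back and forth along the $k$ branches of a star.

\begin{thm}\label{th:thin}\
\begin{enumerate}
\item Every open thin relation $\rel\subset J^1(U,W)$ is a relative Kuiper relation with respect to the curve $c^{\rm star}$.
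\item If $n\geq2$, there is a thin relation in $J^1(\R^m,\R^n)$, with real algebraic complement, which is not Kuiper with respect to any pattern such that $p+q<d$.
\end{enumerate}
\end{thm}

So the dimension of $c^{\rm star}$ is optimal up to a factor $1+3/m$. Both relations of \cite[Theorem 1]{Th1} are thin. So are the relation of immersions in any positive codimension and that of maps of rank at least $r$, for $r<n$. For all of them, \eqref{eq:CP} involves only translates of one scalar profile, up to additive constants.

Between thin and ample relations, the existence of a curve can be tested one slice at a time. Call a family \emph{based} if $\gamma(z)(0)=v$ for all $z$ and $\gamma(z)\equiv v$ on $\Delta$. The family of Theorem~\ref{th:thin} is based.

\begin{prop}\label{prop:criterion}
For an open ample relation, the following are equivalent.
\begin{itemize}
\item[(i)] There is a based surrounding family which is $c$-shaped for some continuous curve~$c$.
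\item[(ii)] There is a finite dimensional space $F\subset C^0(\R/\Z,\R)$ with the following property. For each $z\in Z$ taken separately, there is a path $(\gamma_s)_{0\leq s\leq1}$ in $F\otimes T_yW$, made of loops of $\Omega_\sigma$, with $\gamma_0\equiv v$, $\gamma_s(0)=v$ and $\overline{\gamma_s}=v+s(w-v)$.
\end{itemize}
\end{prop}

\head{Application: Immersions and totally real maps}
Let $\im$ be the relation of immersions. If $(W,J)$ is almost complex, let $\im_{TR}$ be the set of jets for which $L$ is injective and $L(T_xM)\cap JL(T_xM)=0$. The pattern of \cite{Th1} is
$$c^{\rm arc}(\alpha,t)=\big(\cos(\alpha\cos2\pi t)-J_0(\alpha),\ \sin(\alpha\cos2\pi t),\ 1\big),\qquad0\leq\alpha\leq\alpha_0,$$
where $J_0(\alpha)=\int_0^1\cos(\alpha\cos2\pi t)\,dt$ and $\alpha_0<\pi$ is the first positive zero of $J_0$. We also use the curves
$$c^{\cos}_r(t)=(1,\cos2\pi t,\cos4\pi t,\dots,\cos2\pi rt).$$

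\begin{thm}\label{th:imm}
Let $n>m$.
\begin{enumerate}
\item For all $U$ and $W$, orientable or not, $\im$ is relative Kuiper with respect to $c^{\cos}_{4m+4}$. If $W=\R^n$, the curve $c^{\cos}_{2m+2}$ suffices.
\item For every almost complex $W$ with $n\geq2m$, $\im_{TR}$ is relative Kuiper with respect to $c^{\rm arc}$.
\item If $\im$ is Kuiper with respect to $c^{\rm arc}$, then
\begin{equation}\label{eq:list}
n=m+1,\quad\text{or}\quad m=1\text{ and }n\text{ is even},\quad\text{or}\quad(m,n)\in\{(2,7),(3,8)\}.
\end{equation}
Conversely, in these dimensions $\im$ is relative Kuiper with respect to $c^{\rm arc}$ if $U$ is orientable and $W=\R^n$.
\item If $n=m+1$, then $\im$ is Kuiper with respect to $c^{\rm arc}$ if and only if $U$ and $W$ are both orientable.
\end{enumerate}
\end{thm}

\head{What is left open}
We do not determine the lower order terms of the optimal sizes in Theorems~\ref{th:open} and~\ref{th:thin}. In these two theorems the patterns are explicit, but the coefficients $\ba$ and $\be_i$ come from partitions of unity. For immersions into $\R^n$, Equation~\eqref{eq:parab} gives the loops in closed form.

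\tableofcontents

\section{Slices and coverings}

\head{Openness}
The set $\{(\sigma,\zeta)\;|\;\zeta\in\Omega_\sigma\}$ is open in the pull-back of $TW$ to $\rel$. Indeed, join $v_0$ to $\zeta_0$ by a path of $\Omega_{\sigma_0}$. In a local trivialization of $TW$, add to it the affine function of time which moves its ends to $v$ and $\zeta$. If $(\sigma,\zeta)$ is close to $(\sigma_0,\zeta_0)$, the new path lies in $S_\sigma$, hence in $\Omega_\sigma$.

By translating the points of a convex combination, we see that $Z$ is open too. Thus $\rel$ and $Z$ are manifolds of dimensions $d+n$ and $d+2n$, and $\Delta$ is closed in $Z$. Moreover, given finitely many continuous families of paths in $\Omega_\sigma$ indexed by $z\in Z$, there is a continuous function $\epsilon>0$ on $Z$ such that the $\epsilon(z)$-neighborhood of their images lies in $\Omega_\sigma$. Locally $\epsilon$ can be taken constant, and a partition of unity makes it global. We call such a function a \emph{margin}.

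\head{Coloured coverings}
We use the following case of \cite[Theorem 1]{Ostrand}.

\begin{lemma}[Ostrand]\label{lem:ostrand}
Let $\mathcal V$ be an open cover of a manifold $X$ of dimension $D$ and let $k\geq D+1$. There are open sets $O_1,\dots,O_k$ such that each $O_j$ is a disjoint union of open subsets of members of $\mathcal V$, and each point of $X$ lies in at least $k-D$ of the $O_j$.
\end{lemma}

Data chosen independently on the members of $\mathcal V$ therefore give data on each $O_j$, with no gluing. We denote by $(\rho_j)$ a smooth partition of unity with $\mathrm{supp}\,\rho_j\subset O_j$. We denote by $\chi_j:X\to[0,1]$ a smooth function supported in $O_j$ and equal to $1$ on $\mathrm{supp}\,\rho_j$.

\head{Large fibers}
Both lower bounds rest on a classical consequence of Lebesgue's covering theorem. This theorem says that if a finite open cover of $[-1,1]^d$ has no member meeting two opposite faces, then some point lies in $d+1$ members (see \cite{Engelking}).

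\begin{lemma}\label{lem:lebesgue}
If $\Phi:[-1,1]^d\to\R^k$ is continuous and $k<d$, then $\Phi$ is constant on some connected set which meets two opposite faces.
\end{lemma}

\begin{proof}
Suppose not. In a compact metric space, a connected component is the intersection of its open and closed neighborhoods. So each fiber of $\Phi$ is a finite disjoint union of compact sets, none of which meets two opposite faces. The preimage of a small neighborhood of each value then splits in the same way into open sets. Refine these neighborhoods to a finite open cover of the image with multiplicity at most $k+1\leq d$. Pulling it back and splitting its members contradicts Lebesgue's theorem.
\end{proof}

\head{Generic vector fields}
The $n\times k$ matrices of rank less than $r$ form a finite union of submanifolds of codimension at least $(k-r+1)(n-r+1)$. If this number exceeds $n$, Thom's transversality theorem shows that $k$ generic vector fields on $W$ have rank at least $r$ everywhere. We need two cases.
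\begin{itemize}
\item[(a)] In a generic finite family of vector fields, any $2n$ members span $TW$ everywhere.
\item[(b)] If $n>m$, then $2m+2$ generic vector fields have rank at least $m+1$ everywhere, since $(m+2)(n-m)>n$.
\end{itemize}

\section{Proof of Theorem~\ref{th:open}}

\subsection{Proof of point 1 (the universal pattern)}

Here $q=d+2n+1=\dim Z+1$. We build a continuous family with no prescribed shape, and then approximate it by a $c^{\rm univ}$-shaped one.

\begin{lemma}\label{lem:paths}
There is a continuous family of paths $\Gamma(z,\cdot):[0,1]\to\Omega_\sigma$, $z\in Z$, which start at $v$, have average $w$, and are constant for $z\in\Delta$.
\end{lemma}

\begin{proof}
Let $z_0\in Z$. Write $w_0$ as a convex combination of points of $\Omega_{\sigma_0}$, and choose a path of $\Omega_{\sigma_0}$ which starts at $v_0$ and visits them. By dwelling at these points for suitable times, we make its average $w'$ arbitrarily close to $w_0$ without changing its image. Adding $2s(w_0-w')$ then gives a path $\ell_0$ of $\Omega_{\sigma_0}$ with origin $v_0$ and average $w_0$. If $z_0\in\Delta$ we take $\ell_0$ constant. In a local trivialization of $TW$, put
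$$\ell(z,s)=\ell_0(s)+(1-2s)(v-v_0)+2s(w-w_0).$$
This family has the required properties on a neighborhood of $z_0$, which we take disjoint from $\Delta$ if $z_0\notin\Delta$.

Lemma~\ref{lem:ostrand} now gives such families $\ell_j$ on open sets $O_1,\dots,O_q$ covering $Z$. Set
$$\lambda_j(z,s)=\ell_j\big(z,\chi_j(z)(1-|2s-1|)\big)$$
on $O_j$, and $\lambda_j(z,s)=v$ elsewhere. This is a continuous family on $Z$ of loops of $\Omega_\sigma$ based at $v$. Its average is $w$ wherever $\rho_j>0$. Let $\epsilon$ be a margin for the $\lambda_j$.

Given a continuous $\eta:Z\to\,]0,1[$, we run through $\lambda_1,\dots,\lambda_q$ in turn, spending the positive time $(1-\eta)\rho_j+\eta/q$ on $\lambda_j$. The resulting path depends continuously on $z$. Its average is $w+E$, where
$$E=\eta\Big(\frac1q\sum_j\overline{\lambda_j}-w\Big).$$
Choose $\eta$ so small that $2|E|<\epsilon$, and subtract $2sE$ from the path. On $\Delta$ all the $\lambda_j$ are constant and $E=0$.
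\end{proof}

\begin{lemma}\label{lem:dense}
Every even continuous loop $g:\R/\Z\to\R^n$ with zero average is a uniform limit of loops $\lambda\phi(a,\cdot)$ with $\lambda,a\in\R$.
\end{lemma}

\begin{proof}
By Fejér's theorem we may assume that $g_l(t)=\sum_{k\geq1}g_{k,l}\cos2\pi kt$ is a finite sum. Fix $\lambda>0$ with $k!\,|g_{k,l}|\leq\lambda$ for all $k,l$. Then fix $K$, larger than the degree of $g$, such that $\lambda\sum_{k>K}1/k!$ is as small as we wish. The integers $nk+l$ are distinct and $\ee$ is transcendental, so the numbers $\ee^{-nk-l}$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, some $a\in\R$ makes $\cos(\ee^{-nk-l}a)$ arbitrarily close to $k!\,g_{k,l}/\lambda$ for all $k\leq K$ and $l\leq n$.
\end{proof}

\head{Expression of the loop family}
Let $\epsilon$ be a margin for $\Gamma$, and put $g(z,t)=\Gamma(z,2|t|)-w$ for $|t|\leq\frac12$. These are even loops with zero average, and they vanish on $\Delta$.

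Let $z_0\in Z$. Apply Lemma~\ref{lem:dense} to $g(z_0,\cdot)$ in a local frame of $TW$. By continuity we obtain a neighborhood $V$ of $z_0$, a number $a$, and smooth fields $\mathbf f_l$ (the frame multiplied by $\lambda$) such that
\begin{equation}\label{eq:local}
\Big|g(z,t)-\sum_{l=1}^n\phi_l(a,t)\,\mathbf f_l(z)\Big|<\epsilon(z)\qquad\text{for }z\in V,\ t\in\R/\Z.
\end{equation}
If $z_0\in\Delta$ we take $\mathbf f_l=0$. Otherwise we take $V$ disjoint from $\Delta$.

Apply Lemma~\ref{lem:ostrand} to this cover with $k=q$. On each new set $O_j$ we obtain a locally constant function $a_j$ and smooth fields $\mathbf f_{j,l}$ which satisfy \eqref{eq:local} and vanish on $\Delta$. The products $\ba_j=\chi_ja_j$ and $\be_{j,l}=\rho_j\mathbf f_{j,l}$ extend smoothly by zero to $Z$. We define
$$\gamma(z)(t)=w+\sum_{j=1}^q\sum_{l=1}^n\phi_l(\ba_j(z),t)\,\be_{j,l}(z).$$

\head{Surrounding and relative properties}
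This family is $c^{\rm univ}$-shaped, has average $w$, and is constant on $\Delta$. Since $\ba_j=a_j$ wherever $\rho_j>0$, averaging \eqref{eq:local} with the weights $\rho_j$ gives
$$|\gamma(z)(t)-\Gamma(z,2|t|)|<\epsilon(z).$$
This proves (1). At $t=0$, it shows that the segment from $\gamma(z)(0)$ to $v$ lies in $\Omega_\sigma$, which proves (3). \qed

\subsection{Proof of point 2 (parameters are needed)}\label{sec:spiral}

We take $U=\R^m$, $W=\R^n$, $\pi=x_m$ and $u=\partial_m$. A jet is then a pair $(b,v)$ with
$$b=(x,y,L\partial_1,\dots,L\partial_{m-1})\in\R^d,\qquad v=L\partial_m\in\R^n=\C\times\R^{n-2}.$$
Our slices will be spirals whose shapes vary so much with $b$ that loops from a space of fixed dimension cannot follow them.

\head{The spirals}
Let $K\geq1$ and $h=1/(2dK)$. Note that $h\leq1/6$. Cut $[0,1]$ into $dK$ intervals of length $2h$. Let $\psi_{j,l}$, for $j\leq d$ and $l\leq K$, be the $1$-periodic tent functions of height $h$ built on these intervals. Choose a path $\lambda:[-1,1]\to[0,1]^K$ through all $2^K$ vertices of the cube. For $b\in[-1,1]^d$, put
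$$F_b=\sum_{j,l}\lambda_l(b_j)\,\psi_{j,l},\qquad
\Theta_b=\big\{\ee^{s+\ii\vartheta}\;\big|\;s,\vartheta\in\R,\ |\vartheta-s-F_b(s)|<h/8\big\}.$$
The function $F_b$ is $1$-periodic and $1$-Lipschitz, with $0\leq F_b\leq h$ and $F_b(0)=0$. On the strip which defines $\Theta_b$ we have $|\vartheta-s|<1/4$, so the exponential is a homeomorphism from this strip onto $\Theta_b$. The set $\Theta_b$ is connected, contains $1$, and is invariant under multiplication by $\ee^{1+\ii}$. It contains arbitrarily large points on every ray from the origin, so its convex hull is $\C$.

\head{The relation}
Let $\rel$ be the complement of the closed set
$$\bigcup_{K\geq1}\big\{(b+(4K,0,\dots,0),v)\;\big|\;b\in[-1,1]^d,\ v\notin\Theta_b\times\R^{n-2}\big\},$$
where $\Theta_b$ is built with the corresponding $K$. Each slice is either $\R^n$ or some $\Theta_b\times\R^{n-2}$. Thus $\rel$ is ample.

Suppose $n\geq4$, and consider a principal subspace $\zeta\mapsto(x,y,L+\zeta\otimes\xi)$ with $\xi$ not proportional to $dx_m$. Since $x_1$ is fixed, at most one cube is involved. The set $B$ of those $\zeta$ for which $b$ lies in this cube is compact and convex. Its complement is connected, lies in the relation, and has full convex hull.

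Now let $\zeta\in B$ be in the relation. The $\C$-component of $v$ depends only on $\zeta_1$ and $\zeta_2$. Once this component is fixed, $F_b(s)$ involves at most one coordinate of $b$, hence at most one more coordinate of $\zeta$. So some coordinate line through $\zeta$ stays in the relation, and this line leaves $B$. Hence $\rel$ is ample in every direction.

\head{Many loops in a small space}
Assume that $\rel$ is Kuiper with respect to a pattern $c$ with $q<d$. Fix $K$. We restrict the family to the $K$-th cube, with $v=(1,0)$ and $w=0$, and denote by $\gamma_b$ the $\C$-component of the loop over $b\in[-1,1]^d$.

By Lemma~\ref{lem:lebesgue}, $\ba$ takes a constant value $a$ on a connected set $X$ which meets two opposite faces $b_j=\pm1$. For $b\in X$, the loop $\gamma_b$ lies in the complex span $E$ of the functions $c_i(a,\cdot)$, and $\dim_\R E\leq2p$. The coordinate $b_j$ takes every value of $[-1,1]$ on $X$. So $X$ contains a set $Y$ of $2^K$ points such that
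\begin{equation}\label{eq:sep}
\|F_b-F_{b'}\|_\infty\geq h\qquad\text{for distinct }b,b'\in Y.
\end{equation}

Lift $\gamma_b$ to a loop $(s(t),\vartheta(t))$ of the strip. Since $\gamma_b$ has zero average, it lies in no open half-plane bounded by a line through $0$. So $\vartheta$ covers an interval of length at least $\pi$, and $s$ covers an interval of length greater than $1$. We multiply $\gamma_b$ by an integer power of $\ee^{1+\ii}$ to get $\max s\in[1,2[$. The new loop, still denoted by $\gamma_b$, lies in $\Theta_b$ and belongs to $E$. It satisfies $\|\gamma_b\|_\infty<8$, and $s$ covers an interval $I_b\subset[0,2]$ of length $1$.

\head{The loops are separated}
Put $\eta=h/20$, and suppose that $\|\gamma_b-\gamma_{b'}\|_\infty<\eta$ with $b,b'\in Y$. Given $s\in I_b$, choose $t$ such that $\gamma_b(t)=\ee^{s+\ii\vartheta}$, and write $\gamma_{b'}(t)=\ee^{s'+\ii\vartheta'}$, with both exponents in their strips. As $|\gamma_b(t)|\geq1$, the quotient $\gamma_{b'}(t)/\gamma_b(t)$ has a logarithm of modulus at most $2\eta$. Hence $|s'-s|\leq2\eta$. Since $|\vartheta'-\vartheta|\leq|s'-s|+\frac12<\pi$, we also get $|\vartheta'-\vartheta|\leq2\eta$. Therefore
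$$|F_b(s)-F_{b'}(s)|\leq|F_b(s)-F_{b'}(s')|+2\eta\leq\frac h4+6\eta<h.$$
This holds over a full period, so $b=b'$ by \eqref{eq:sep}.

The ball of radius $8$ of $(E,\|\cdot\|_\infty)$ thus contains $2^K$ points at mutual distances at least $\eta$. Comparing volumes gives
$$2^K\leq(1+16/\eta)^{2p}=(1+640\,dK)^{2p},$$
which is false for large $K$. \qed

\section{Proof of Theorem~\ref{th:thin} and Proposition~\ref{prop:criterion}}

\subsection{Proof of point 1 (the star)}

Recall that $k=d+3n+1$. We look for loops of the form
\begin{equation}\label{eq:star}
\gamma(z)(t)=v+\sum_{j=1}^k\beta_j(t)\,\xi_j(z),\qquad\text{with}\quad\sum_{j=1}^k\xi_j(z)=w-v.
\end{equation}
Such a loop starts at $v$ and has average $w$. The $\beta_j$ have disjoint supports, so the loop lies in $\Omega_\sigma$ as soon as each segment $v+[0,\|\beta\|_\infty]\,\xi_j$ does.

\head{Directions of the branches}
By (a), there are vector fields $\theta_1,\dots,\theta_k$ on $W$ of which any $2n$ span $TW$. Below, $I$ ranges over the subsets of $\{1,\dots,k\}$ with $2n$ elements. The function
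$$\mu(y)=\min_I\ \min_{|\zeta|=1}\Big(\sum_{j\in I}\langle\theta_j(y),\zeta\rangle^2\Big)^{1/2}$$
is continuous and positive. On $X=\rel\times\R$, set $R(\sigma,r)=2\|\beta\|_\infty(1+|r|)/\mu(y)$.

The radial projection with center $v$ is locally Lipschitz on $T_yW\setminus\{v\}$. By thinness, it maps $T_yW\setminus S_\sigma$ to a null set of the unit sphere. So the line $v+\R\theta$ lies in $\Omega_\sigma$ for a dense set of vectors $\theta$. By openness, each point of $X$ has a neighborhood carrying smooth fields $\tilde\theta_j(\sigma,r)\in T_yW$, $j\leq k$, such that
\begin{equation}\label{eq:vis}
|\tilde\theta_j-\theta_j|<\frac{\mu}{4n}\qquad\text{and}\qquad v+[-R,R]\,\tilde\theta_j\subset\Omega_\sigma.
\end{equation}
We apply Lemma~\ref{lem:ostrand} to this cover, and on $O_j$ we keep only the $j$-th field. This gives a smooth field $\tilde\theta_j$ on $O_j$ satisfying \eqref{eq:vis}. Since $k-\dim X=2n$, the sets $O_I=\bigcap_{j\in I}O_j$ cover $X$. Let $(\psi_I)$ be a smooth partition of unity subordinate to them.

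\head{Lengths of the branches}
Over $O_I$, define $A_I:\R^I\to T_yW$ by $A_I(s)=\sum_{j\in I}s_j\tilde\theta_j$. The first condition of \eqref{eq:vis} gives $|A_I^*\zeta|\geq\mu|\zeta|/2$ for all $\zeta$. So $B_I=A_I^*(A_IA_I^*)^{-1}$ is a smooth right inverse of $A_I$, with norm at most $2/\mu$. Evaluating everything at $(\sigma,r)$ with $r=|w-v|^2$, we put
$$s_j=\sum_{I\ni j}\psi_I\,\big(B_I(w-v)\big)_j,\qquad\xi_j=s_j\tilde\theta_j.$$
Extended by zero, $\xi_j$ is smooth on $Z$. We have $\sum_j\xi_j=\sum_I\psi_IA_IB_I(w-v)=w-v$. Moreover
$$\|\beta\|_\infty|s_j|\leq2\|\beta\|_\infty|w-v|/\mu\leq R.$$
By \eqref{eq:vis}, the loop \eqref{eq:star} lies in $\Omega_\sigma$. All the $\xi_j$ vanish on $\Delta$. The family is therefore based, surrounding and $c^{\rm star}$-shaped. \qed

\subsection{Proof of point 2 (dimensions are needed)}

In the coordinates $(b,v)$ of Section~\ref{sec:spiral}, let $\rel$ be the complement of
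$$\Big\{(b,v)\;\Big|\;v_1=0\ \text{ and }\ \prod_{j=1}^d\big((1-b_j^2)\,v_2-b_j\big)=0\Big\}.$$
For fixed $b$, this set is a union of at most $d$ affine subspaces of codimension two. So $\rel$ is open and thin.

Suppose that $\rel$ is Kuiper with respect to a pattern with $p+q<d$. Let $\gamma_b$ be the loop associated with $b\in[-1,1]^d$, $v=(1,0,\dots,0)$ and $w=0$. Apply Lemma~\ref{lem:lebesgue} to the map formed by $\ba$ and the first coordinates of $\be_1,\dots,\be_p$. We get a connected set $X$, meeting two faces $b_j=\pm1$, on which the first coordinate of $\gamma_b$ is a function of $t$ independent of $b$. This function has zero average, so it vanishes at some $t_0$.

The continuous function $b\mapsto(1-b_j^2)\,\gamma_b(t_0)_2-b_j$ takes the values $1$ and $-1$ on $X$. It therefore vanishes at some $b\in X$. At this point $\gamma_b(t_0)$ is outside the slice, which contradicts (1). \qed

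\subsection{Proof of Proposition~\ref{prop:criterion}}

If (i) holds, take for $F$ the span of the coordinates of $c$, and put $\gamma_s=\gamma(\sigma,v+s(w-v))$.

Assume (ii). We may suppose that $F$ contains $1$ and $\kappa(t)=1-\cos2\pi t$. Let $F_0\subset F$ be the subspace of functions vanishing at $0$, and let $k=\dim Z+1$. Given $z_0\in Z$, apply (ii) to $(\sigma_0,v_0+k(w_0-v_0))$, which lies in $Z$ by ampleness. The path obtained can be written
$$v_0+sk(w_0-v_0)\kappa+\eta_s,$$
where $\eta_s\in F_0\otimes T_{y_0}W$ has zero average and $\eta_0=0$. These conditions are linear, so after a small perturbation $\eta_s$ is smooth in $s$. If $z_0\in\Delta$ we take $\eta_s=0$. In a local trivialization, put
$$\xi_{z,s}=sk(w-v)\kappa+\eta_s.$$
On a neighborhood of $z_0$, taken disjoint from $\Delta$ if $z_0\notin\Delta$, the loops $v+\xi_{z,s}$ lie in $\Omega_\sigma$. The loop $\xi_{z,s}$ has average $sk(w-v)$, and it vanishes if $s=0$ or $z\in\Delta$.

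Lemma~\ref{lem:ostrand} gives such families $\xi^j$ on open sets $O_1,\dots,O_k$ covering $Z$. We define
$$\gamma(z)(t)=v+\xi^j_{z,\rho_j(z)}(kt)\qquad\text{for }\tfrac{j-1}k\leq t\leq\tfrac jk,$$
the last term being zero outside $O_j$. This is a based family of loops of $\Omega_\sigma$, with average $v+\sum_j\rho_j(w-v)=w$. It is shaped on the curve whose coordinates are $1$ and the functions of a basis of $F_0$, rescaled to each of the $k$ intervals and extended by zero. \qed

\section{Application: Immersions and totally real maps}

In this section we assume that $S_\sigma=T_yW\setminus P_\sigma$, where $\sigma\mapsto P_\sigma$ is a smooth bundle of linear subspaces of codimension at least two. Then $\Omega_\sigma=S_\sigma$ and $\rel$ is ample. Let $T$ be the normalized projection of $v$ on $P^\perp$, and put
$$\tau=\langle v,T\rangle>0,\qquad\nor=(P\oplus\R v)^\perp.$$
Thus $\nor$ is a vector bundle over $\rel$. We write $w_T=\langle w,T\rangle$, and $w_\nor$ for the projection of $w$ on $\nor$. Any point with positive $T$-component is joined to $v$ by a segment of $\Omega_\sigma$.

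\subsection{Loops on a paraboloid}\label{sec:parab}

\begin{prop}\label{prop:parab}
If $\nor$ has $k$ smooth sections with no common zero, then $\rel$ is relative Kuiper with respect to $c^{\cos}_{2k}$.
\end{prop}

\begin{proof}
Normalize the sections $\nu_1,\dots,\nu_k$ so that $\sum_j|\nu_j|^2=1$, and set
\begin{equation}\label{eq:parab}
\begin{gathered}
\gamma(z)(t)=w+\epsilon\,\eta(t)+\epsilon^2\big(1-|\eta(t)|^2\big)\,T,\\
\eta(t)=\sqrt2\sum_{j=1}^k\cos(2\pi jt)\,\nu_j,\qquad\epsilon=\frac{\tau+|w_\nor|^2-w_T}{\sqrt\tau}.
\end{gathered}
\end{equation}
This is a cosine polynomial of degree at most $2k$ with smooth coefficients. The averages of $\eta$ and $|\eta|^2$ are $0$ and $1$, which gives (2). On $\Delta$ we have $\epsilon=0$, so the loop is constant.

With $s=(|w_\nor|^2-w_T)/\tau$, we have
$$w_T+\epsilon^2-|w_\nor|^2=\tau(1+s+s^2)>0.$$
Let $\eta$ be any vector of $\nor$. If the $\nor$-component of $w+\epsilon\eta+\epsilon^2(1-|\eta|^2)T$ vanishes, then $\epsilon^2|\eta|^2=|w_\nor|^2$, and the $T$-component is the positive number above. So this point is never in $P$, which gives (1). For (3), shrink $\eta(0)$ linearly to $0$. We reach $w+\epsilon^2T$, whose $T$-component is positive, and we follow the segment to $v$.
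\end{proof}

\subsection{The range of the arc of circle}

\begin{prop}\label{prop:arc}
The relation $\rel$ is Kuiper with respect to $c^{\rm arc}$ if and only if $\nor$ has a nowhere vanishing section. In that case it is relative Kuiper.
\end{prop}

\begin{proof}
Write $c^{\rm arc}=(c_1,c_2,1)$. The functions $c_1$ and $c_2$ have zero average.

Suppose that a $c^{\rm arc}$-shaped surrounding family exists, and restrict it to $w=0$. Then $\be_3=0$. In the bundle $Q=TW/P$ over $\rel$, the loop $c_1\be_1+c_2\be_2$ avoids $0$ and has zero average. It therefore lies in no line through $0$, and $\be_1,\be_2$ are independent in $Q$. Evaluating at $t=0$, the two sections
$$\gamma(0)=c_1\be_1+c_2\be_2\qquad\text{and}\qquad-c_2\be_1+c_1\be_2$$
are everywhere independent in $Q$. So $Q/\R\gamma(0)$ has a nowhere vanishing section. By (3), $\gamma(0)$ and $v$ are homotopic among nowhere vanishing sections of $Q$. Hence $Q/\R\gamma(0)\simeq Q/\R v\simeq\nor$.

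Conversely, let $\nu$ be a unit section of $\nor$, which we may take smooth. Put $\rho=1+|w|^2$ and
$$\gamma_\alpha(t)=w+\rho\,\big(c_1(\alpha,t)\,T+c_2(\alpha,t)\,\nu\big).$$
For $\alpha=\alpha_0$, the bracket is a unit vector of $P^\perp$. As $\rho>|w|$, the loop $\gamma_{\alpha_0}$ avoids $P$.

Let $O\subset Z$ be the open set where $w_T>0$ and where $\gamma_\alpha$ avoids $P$ for every $\alpha\in[0,\alpha_0]$. It contains $\Delta$. Indeed, on $\Delta$ the $\nu$-component vanishes only if $\alpha\cos2\pi t=0$, and then the $T$-component is $\tau+\rho(1-J_0(\alpha))>0$.

Choose a smooth $\ba:Z\to[0,\alpha_0]$ equal to $0$ on $\Delta$ and to $\alpha_0$ outside $O$. The family $\gamma_{\ba}$ satisfies (1) and (2), and is constant on $\Delta$. For (3), follow the loop up to $t=1/4$. We reach $w+\rho(1-J_0(\ba))T$, whose $T$-component is positive both on $O$ and outside $O$. We then follow the segment to $v$.
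\end{proof}

\subsection{Proof of Theorem~\ref{th:imm}}

\noindent\textbf{Point 1.--}
For $\im$ we have $P=L(\ker d\pi)$ and $\nor=L(T_xM)^\perp$. Take $2m+2$ vector fields on $W$ as in (b). They never all lie in the $m$-plane $L(T_xM)$, so their projections on $\nor$ have no common zero. In $\R^n$, the first $m+1$ basis vectors have the same property. We conclude by Proposition~\ref{prop:parab}.

\head{Point 2}
For $\im_{TR}$ we have $P=L(\ker d\pi)+JL(\ker d\pi)$, of codimension $n-2m+2\geq2$. Choose a Hermitian metric on $W$. Then $P^\perp$ is $J$-invariant, so $JT$ is a unit section of $\nor$. We conclude by Proposition~\ref{prop:arc}.

\head{Point 3}
Let $V_{n,r}$ be the manifold of orthonormal $r$-frames of $\R^n$. A theorem of Eckmann and Whitehead \cite{Eckmann,Whitehead} states that, for $1\leq m<n$, the fibration $V_{n,m+1}\to V_{n,m}$ has a continuous section exactly in the cases \eqref{eq:list}. If $\im$ is Kuiper with respect to $c^{\rm arc}$, then $\nor$ has a unit section. Restricting it to the linear isometries $T_xM\to T_yW$, for one pair $(x,y)$ and any inner product on $T_xM$, gives a section of this fibration. So \eqref{eq:list} holds.

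Conversely, in each case of \eqref{eq:list} there is an alternating $m$-linear map $X:(\R^n)^m\to\R^n$ whose value on independent vectors is nonzero and orthogonal to them \cite{BG}. Fix an orientation and a metric on $U$. The vector $X(L\varepsilon_1,\dots,L\varepsilon_m)$ does not depend on the positive orthonormal basis $(\varepsilon_j)$ of $T_xM$. It defines a nowhere vanishing section of $\nor$, and Proposition~\ref{prop:arc} applies.

\head{Point 4}
If $n=m+1$, the line bundle $\nor$ is the pull-back of $\det T^*U\otimes\det TW$ by the projection $\im\to U\times W$. This projection is a fibration with connected fibers, so every loop of $U\times W$ lifts to a loop of $\im$. Thus $\nor$ is trivial if and only if $\det T^*U\otimes\det TW$ is trivial. Restricting to $U\times\{y\}$ and to $\{x\}\times W$, we see that this happens exactly when $U$ and $W$ are both orientable. We conclude by Proposition~\ref{prop:arc}. \qed

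\begin{thebibliography}{vDMN23}

\bibitem[Bos86]{Bosh} M. Boshernitzan, \emph{Universal formulae and universal differential equations}, Ann. of Math. 124 (1986), 273--291.

\bibitem[BG67]{BG} R. B. Brown and A. Gray, \emph{Vector cross products}, Comment. Math. Helv. 42 (1967), 222--236.

\bibitem[vDMN23]{vDMN} F. van Doorn, P. Massot and O. Nash, \emph{Formalising the $h$-principle and sphere eversion}, CPP 2023, arXiv:2210.07746.

\bibitem[Eck43]{Eckmann} B. Eckmann, \emph{Stetige Lösungen linearer Gleichungssysteme}, Comment. Math. Helv. 15 (1943), 318--339.

\bibitem[EM02]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.

\bibitem[Eng78]{Engelking} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem[Gro86]{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[LT95]{LT} S. Levy and W. Thurston, \emph{Making Waves: A Guide to the Ideas behind Outside In}, A K Peters, 1995.

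\bibitem[Ost65]{Ostrand} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem[Spr98]{Spring} D. Spring, \emph{Convex Integration Theory}, Birkhäuser, 1998.

\bibitem[The19]{Th1} M. Theillière, \emph{Convex Integration Theory without Integration}, arXiv:1909.04908; Math. Z. 300 (2022). Numbering refers to the arXiv version.

\bibitem[The20]{Th2} M. Theillière, \emph{Corrugation Process and $\epsilon$-isometric maps}, Sémin. Théor. Spectr. Géom. 35 (2017--2019), 245--264, arXiv:2006.05150.

\bibitem[Whi63]{Whitehead} G. W. Whitehead, \emph{Note on cross-sections in Stiefel manifolds}, Comment. Math. Helv. 37 (1963), 239--240.

\end{thebibliography}

\end{document}
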